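# A short proof that planar orthogonal polynomials are type I multiple orthogonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berezin, Kuijlaars and Parra gave four equivalent descriptions of the orthogonal polynomials for the planar weight $|W(z)|^2e^{-|z|^2}$, where $W$ is a polynomial. One of them is a type I Hermite–Padé condition. We prove the full theorem from two identities, both checked on monomials, and one step of linear algebra. All four conditions say that a certain linear form vanishes on the multiples of one polynomial. The same argument gives a Hermite–Padé characterization when the Gaussian is replaced by a rotation-invariant measure.

## 1. The theorem

Let $a_1,\dots,a_p$ be distinct complex numbers, one of which may be $0$. Let $c_1,\dots,c_p$ be positive integers with sum $c$, and put

$$
W(z)=\prod_{j=1}^p(z-a_j)^{c_j},\qquad W^*(u)=\prod_{j=1}^p(u-\bar a_j)^{c_j}.
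$$

We write $D=d/dz$, $dA$ for area measure, and $\Pi_N$ for the space of polynomials of degree less than $N$. The symbol $\int_0^{\bar z\times\infty}$ denotes integration along the ray $\arg u=\arg\bar z$. Let $\gamma$ be a closed contour in $\mathbb C\setminus\{0\}$ with winding number $1$ about the origin. Any other nonzero winding number would only multiply the integrals over $\gamma$ by that number.

**Theorem 1** (Berezin, Kuijlaars and Parra [4, Theorem 2.1]). *For a monic polynomial $P$ of degree $n$, the following are equivalent.*

**(a)** *$P$ is the planar orthogonal polynomial, that is,*

$$
\frac1\pi\int_{\mathbb C}P(z)\,\bar z^k\,|W(z)|^2e^{-|z|^2}\,dA(z)=0\qquad(0\le k<n).
$$

**(b)** *With $\phi_k(z)=\int_0^{\bar z\times\infty}W^*(u)u^ke^{-uz}\,du$,*

$$
\frac1{2\pi i}\oint_\gamma P(z)W(z)\phi_k(z)\,dz=0\qquad(0\le k<n).
$$

**(c)** *$W^*(D)(PW)=O(z^n)$ as $z\to0$.*

**(d)** *There are polynomials $Q_j$ with $\deg Q_j\le c_j-1$ such that*

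$$
P(z)W(z)+\sum_{j=1}^pQ_j(z)e^{\bar a_jz}=O(z^{n+c})\qquad(z\to0).
$$

Condition (d) is the type I multiple orthogonality. It is the starting point of the asymptotic analysis of Kieburg, Kuijlaars and Lahiry [8], who quote it from [4].

## 2. Previous work and what is new

The only earlier proof of the whole theorem that I know is the one in [4, §§3–4]. It has three stages.

1. The equivalence (a)⇔(b) follows from the "fundamental identity" of Lee and Yang [9], which extends an identity of Balogh, Bertola, Lee and McLaughlin [2]. It is proved in [9] by Stokes' theorem and a limit over large disks, and in [4] by contour deformation and Fubini's theorem. Those methods also handle non-integer exponents, which lie outside Theorem 1.
2. The equivalence (b)⇔(c) uses the Laplace transform and integration by parts. A second proof of (a)⇒(c) in [4] uses the Fourier transform of the weight.
3. The equivalence (c)⇔(d) is the longest stage. It uses the kernel of $W^*(D)$ and the effect of this operator on degrees and on orders of vanishing. A set of $c$ Taylor coefficients, which depends on the multiplicity of $0$ as a root of $W$, is shown to parametrize the kernel. This needs the uniqueness theorem for differential equations. A further argument removes the remaining coefficients.

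A second route to (a)⇒(d) is implicit in the determinantal formula of Akemann and Vernizzi [1]. For the Gaussian weight and simple roots, it writes $PW$ as a combination of $z^{n+c}$ and truncations of the series $e^{\bar a_jz}$. Multiple roots are reached by a limit. That formula is proved using $n$-fold eigenvalue integrals, determinant identities and induction.

**What is new is the proof in §3.** It replaces stages 1 and 2 by one computation on monomials. It replaces stage 3 by the observation that (d) is the dual form of the statement "$W^*$ divides $g$ if and only if $g$ vanishes to order at least $c_j$ at each $\bar a_j$". It uses no theory of differential equations, determinants, dimension count, limiting argument or case distinction, and it relies on none of the cited papers. Section 4 records an extension that comes from the same argument.

The ingredients are classical. The pairing below is Fischer's [7], and its expression as a Gaussian integral is Bargmann's [3]. The duality between exponential polynomials and vanishing conditions appears in the work of Newman and Shapiro on Fock space [10] and of de Boor and Ron on interpolation [5]. Working with $PW$ instead of $P$ is the idea behind Christoffel's formula.

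## 3. Proof of Theorem 1

Put $F=PW$. For an entire function $f(z)$ and a polynomial $g(u)$, define the bilinear pairing

$$
[f,g]=\big(g(D)f\big)(0),\qquad\text{so that}\qquad[f,u^m]=f^{(m)}(0).
$$

We show that each of (a)–(d) is equivalent to

$$
[F,g]=0\quad\text{for every }g\in\Pi_{n+c}\text{ divisible by }W^*.\tag{$*$}
$$

**Conditions (a), (b) and (c).** For all polynomials $f$ and $g$,

$$
\frac1\pi\int_{\mathbb C}f(z)g(\bar z)e^{-|z|^2}dA(z)
=\frac1{2\pi i}\oint_\gamma f(z)\int_0^{\bar z\times\infty}g(u)e^{-uz}\,du\,dz
=[f,g].\tag{1}
$$

By bilinearity it suffices to take $f=z^l$ and $g=u^m$, and then all three members equal $m!\,\delta_{lm}$. For the first, polar coordinates with $t=|z|^2$ give $\delta_{lm}\int_0^\infty t^me^{-t}dt$. In the second, the substitution $u=t/z$, $t\ge0$, shows that the inner integral is $m!/z^{m+1}$. The third is $D^mz^l$ at $0$.

Now take $f=F$ and $g=u^kW^*(u)$. Since $W^*(\bar z)=\overline{W(z)}$, the three members of (1) are the integral in (a), the integral in (b), and the $k$-th derivative of $W^*(D)F$ at $0$. The polynomials $u^kW^*$ with $0\le k<n$ span the multiples of $W^*$ in $\Pi_{n+c}$. So each of (a), (b) and (c) is equivalent to $(*)$.

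**Condition (d).** For every $b\in\mathbb C$, integer $r\ge0$ and polynomial $g$,

$$
[z^re^{bz},g]=g^{(r)}(b).\tag{2}
$$

Indeed, for $g=u^m$ both sides equal $m!\,b^{m-r}/(m-r)!$ if $m\ge r$, and $0$ otherwise.

An entire function $f$ is $O(z^{n+c})$ exactly when $[f,g]=0$ for all $g\in\Pi_{n+c}$. Write $Q_j=\sum_{r<c_j}q_{jr}z^r$. By (2), condition (d) says that there are numbers $q_{jr}$ with

$$
[F,g]+\sum_{j=1}^p\sum_{r=0}^{c_j-1}q_{jr}\,g^{(r)}(\bar a_j)=0\qquad\text{for all }g\in\Pi_{n+c}.\tag{3}
$$

Let $Jg\in\mathbb C^c$ be the vector of the values $g^{(r)}(\bar a_j)$ occurring in (3). Then $Jg=0$ exactly when $W^*$ divides $g$, so (3) implies $(*)$.

Conversely, $(*)$ says that $[F,g]=0$ whenever $g\in\Pi_{n+c}$ and $Jg=0$. Hence $Jg\mapsto-[F,g]$ is a well-defined linear form on the subspace $J(\Pi_{n+c})$ of $\mathbb C^c$. Extend it linearly to $\mathbb C^c$. Its coefficients $q_{jr}$ satisfy (3). $\qquad\blacksquare$

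## 4. A by-product: rotation-invariant measures

This section is not needed for Theorem 1. The proof of (a)⇔(d) used the Gaussian only through the orthogonality of the monomials and the values of their norms. It therefore extends as follows, and it also identifies the leading term of the remainder.

**Theorem 2.** *Let $N=n+c$. Let $\nu$ be a rotation-invariant positive measure on $\mathbb C$ whose moments $\nu_m=\int|z|^{2m}d\nu$ are finite and nonzero for $0\le m\le N$. Let $K$ be analytic near $0$, with*

$$
K(t)=\sum_{m=0}^{N}\frac{t^m}{\nu_m}+O(t^{N+1}).
$$

*A monic polynomial $P$ of degree $n$ is orthogonal to $\Pi_n$ in $L^2(|W|^2d\nu)$ if and only if there are numbers $q_{jr}$ such that*

$$
R(z):=P(z)W(z)+\sum_{j=1}^p\sum_{r=0}^{c_j-1}q_{jr}\,z^rK^{(r)}(\bar a_jz)=O(z^N).\tag{4}
$$

*In that case the coefficient of $z^N$ in $R$ is $\nu_N^{-1}\int|PW|^2d\nu$.*

*Proof.* For $f=\sum f_mz^m$ analytic near $0$ and $g=\sum_{m\le N}g_mu^m$, redefine

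$$
[f,g]=\sum_{m=0}^N\nu_mf_mg_m.
$$

Rotation invariance gives $\int z^l\bar z^m\,d\nu=\nu_m\delta_{lm}$ for $l,m\le N$. So for $F=PW$ we have $[F,g]=\int F(z)g(\bar z)\,d\nu$, and the orthogonality of $P$ is again $(*)$.

The coefficient of $z^m$ in $z^rK^{(r)}(bz)$ is $\frac{m!}{(m-r)!}\,b^{m-r}/\nu_m$ for $r\le m\le N$, and $0$ for $m<r$. Therefore

$$
[z^rK^{(r)}(bz),g]=g^{(r)}(b).
$$

Since the $\nu_m$ are nonzero, $f=O(z^N)$ exactly when $[f,g]=0$ for all $g\in\Pi_N$. Thus (4) is the same as (3), which is solvable exactly when $(*)$ holds, as in §3.

Finally, suppose (4) holds, and let $R_N$ be the coefficient of $z^N$ in $R$. The polynomial $g=u^nW^*$ is monic of degree $N$ and has $Jg=0$. Hence

$$
\nu_NR_N=[R,g]=[F,g]=\int P(z)\,\bar z^n|W(z)|^2d\nu=\int|PW|^2d\nu,
$$

where the last step uses the orthogonality of $P$ to $\Pi_n$. $\qquad\blacksquare$

**The Gaussian weight.** Here $\nu_m=m!$ and we may take $K(t)=e^t$. The remainder in (d) is therefore

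$$
\frac{h_n}{(n+c)!}\,z^{n+c}+O(z^{n+c+1}),\qquad h_n=\frac1\pi\int_{\mathbb C}|PW|^2e^{-|z|^2}dA>0.
$$

In particular, it vanishes to order exactly $n+c$.

**The spherical weight.** Let $d\nu=\frac{\alpha-1}{\pi}(1+|z|^2)^{-\alpha}dA$ with $\alpha>n+c+1$. The beta integral gives $1/\nu_m=\binom{\alpha-2}{m}$, so we may take $K(t)=(1+t)^{\alpha-2}$. For $r<c_j$, the function $z^rK^{(r)}(\bar a_jz)$ is a nonzero constant multiple of

$$
z^r(1+\bar a_jz)^{c_j-1-r}\cdot(1+\bar a_jz)^{\alpha-1-c_j}.
$$

The $c_j$ polynomials $z^r(1+\bar a_jz)^{c_j-1-r}$ vanish to distinct orders at $0$, so they form a basis of $\Pi_{c_j}$. Hence $P$ is the orthogonal polynomial if and only if there are $Q_j\in\Pi_{c_j}$ with

$$
P(z)W(z)+\sum_{j=1}^pQ_j(z)(1+\bar a_jz)^{\alpha-1-c_j}=O(z^{n+c}).
$$

For $p=1$, this says that the Taylor coefficients of $P(z)W(z)(1+\bar a_1z)^{c+1-\alpha}$ of orders $c,\dots,n+c-1$ vanish. By Cauchy's formula, that is the integer-exponent case of the contour orthogonality of Byun, Forrester, Kuijlaars and Lahiry [6].
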